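# The universal extinction profile for fast diffusion with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t=\Delta u^m-u^q$ in $\mathbb R^N$, with $0<m<q<1$. For $m\ge (N-2)/N$ we prove that there is exactly one decaying self-similar extinction profile. Every nontrivial nonnegative solution whose initial datum tends to zero at infinity converges to it, uniformly in relative error. No symmetry and no rate of decay are assumed. For $m<(N-2)/N$ we find the exact range of $q$ in which these statements hold. The results extend to the weighted absorption $|x|^\sigma u^q$.

## 1. Introduction

We study nonnegative solutions of
$$u_t=\Delta u^m-|x|^\sigma u^q\quad\text{in }\mathbb R^N\times(0,\infty),\qquad u(\cdot,0)=u_0, \tag{1.1}$$
where
$$N\ge1,\quad 0<m<1,\quad q>m,\quad \sigma\ge0,\quad \Gamma:=\sigma(1-m)+2(1-q)>0. \tag{1.2}$$
The main case is $\sigma=0$, where (1.2) reads $0<m<q<1$. Throughout, $u_0\ge0$ is bounded, continuous and not identically zero. If $\sigma=0$ we also assume $u_0(x)\to0$ as $|x|\to\infty$.

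Such solutions vanish at a finite time $T$. Put
$$\alpha=\frac{2+\sigma}{\Gamma},\qquad \beta=\frac{q-m}{\Gamma},\qquad m_c=\frac{(N-2)_+}{N},\qquad m_s=\frac{(N-2)_+}{N+2}.$$
The function $(T-t)^\alpha f(x(T-t)^\beta)$ solves the equation when
$$\Delta f^m+\alpha f+\beta y\cdot\nabla f-|y|^\sigma f^q=0. \tag{1.3}$$
A *profile* is a positive $C^2$ solution of (1.3) in $\mathbb R^N$ that tends to zero at infinity. It is not assumed to be radial.

### Previous results

Let first $\sigma=0$. For $N=1$ and compactly supported data, self-similar extinction and uniqueness of the profile are due to Ferreira and Vázquez [FV] and Ferreira, Galaktionov and Vázquez [FGV].

In higher dimensions, Iagar and Laurençot [IL] assumed $m>m_c$ and $u_0\le C|x|^{-2/(q-m)}$. They proved that $\|u(t)\|_{L^r}$ is comparable to $(T-t)^{\alpha-N\beta/r}$ for $r\ge m+1$, with the upper bound for all $r\geq1$. They left open the expected self-similar behaviour.

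The borderline case $q=m>m_c$ was treated by del Pino and Sáez [dPS]. There $\beta=0$, the rescaled problem is variational, and Kwong's uniqueness theorem [Kw] applies.

For $\sigma>0$, $q>1$ and $m>m_c$, Iagar and Munteanu [IM] recently proved finite time extinction, the lower rate, and the existence of a profile. They obtained the upper rate for a class of radial data. They state as open problems the upper rate for general data, the uniqueness of the profile, and the convergence to it.

### The result

For $b\ge0$ put $\alpha_b=(1+2b)/(1-m)$, so that $\alpha_\beta=\alpha$. Let $g_b$ be the radial solution of
$$\Delta g^m+\alpha_b\,g+b\,r g'=0,\qquad g(0)=1,\quad g'(0)=0. \tag{1.4}$$
This is the profile equation without absorption. Proposition 4.3 shows that $g_b$ has a zero exactly when $b<\beta_*=\beta_*(m,N)$, where
$$\beta_*=\infty\ \text{ if } m\ge m_c,\qquad 0<\beta_*<\infty\ \text{ if } m_s<m<m_c,\qquad \beta_*=0\ \text{ if } m\le m_s.$$
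In the middle range, $\beta_*$ is the anomalous exponent of King [Ki] and Peletier and Zhang [PZ].

**Theorem.** *Assume (1.2). Let $u$ solve (1.1), and let $T$ be its extinction time.*

**(A)** *Suppose $\beta<\beta_*$, which always holds when $m\ge m_c$. Then there is exactly one profile $f$. It is radial and decreasing, and $|y|^{\alpha/\beta}f(y)$ has a positive finite limit at infinity. Moreover,*
$$\lim_{t\uparrow T}\ \sup_{x\in\mathbb R^N}\left|\frac{u(x,t)}{(T-t)^\alpha f\big(x(T-t)^\beta\big)}-1\right|=0. \tag{1.5}$$
*In particular, $\|u(t)\|_{L^r}\sim\|f\|_{L^r}(T-t)^{\alpha-N\beta/r}$ for every $r\in[1,\infty]$.*

**(B)** *Suppose $\beta\ge\beta_*$. Then there is no profile, and $\limsup_{t\uparrow T}(T-t)^{-\alpha}\|u(t)\|_\infty=\infty$.*

Part (A) proves the asymptotics predicted in [IL], with constants independent of $u_0$, and solves the three problems of [IM]. Part (B) shows that the range in (A) is exact. For $\sigma=0$ and $m_s<m<m_c$, that range is $q<(m+2\beta_*)/(1+2\beta_*)$. We do not determine the precise behaviour in case (B).

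The central idea is in Section 5. With the logarithmic slope of the profile as independent variable, the radial equation becomes a competitive planar system. This gives uniqueness in every dimension. The remaining ingredients are:

- a reflection inequality for data without compact support (Section 3);
- an iteration that gives the extinction rate up to the threshold (Section 6);
- a Liouville theorem, proved without a Lyapunov functional (Section 7).

## 2. Notation and standard tools

From now on $r=|x|$ and $w=u^m$. Put
$$n=N-2,\quad p=\frac qm,\quad k=\frac{m\alpha}{\beta}=\frac{2+\sigma}{p-1},\quad l=\frac{2m}{1-m},\quad \Lambda_j=j(j-n),\quad\Lambda=\Lambda_k .$$
Then $\Delta r^{-j}=\Lambda_jr^{-j-2}$, and
$$2k/l=2+1/\beta,\qquad Nm=mn+(1-m)l. \tag{2.1}$$
In particular $k>l$, and $k>n$ implies $k>Nm$. Also, $m\ge m_c$ is equivalent to $l\ge n$.

Let $K=(\Lambda_+)^{1/(p-1)}$ and $S=(Kr^{-k})^{1/m}$. When $k>n$, $S$ is a positive singular steady state. The equation is invariant under the scaling $u\mapsto\tau^{-\alpha}u(\tau^{-\beta}x,t_0+\tau t)$.

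We use the following known facts.

**(F1) Comparison.** Problem (1.1) has a unique bounded continuous weak solution. Bounded sub- and supersolutions that are ordered on the parabolic boundary are ordered. We use this in $\mathbb R^N$, in half-spaces and outside balls. See [HP, Va, IM]; the absorption is monotone in $u$ and drops out of Kato's inequality.

**(F2) Regularity.** Bounded solutions of $u_t-\Delta u^m=h$ have an interior modulus of continuity depending only on local bounds for $u$ and $h$ [Di, Sa]. Where $u>0$, Schauder theory applies to (1.1). There $u$ and all its time derivatives are $C^2$ in $x$, and $u$ is smooth for $x\ne0$.

**(F3) Positivity.** We have $u_t\le u/((1-m)t)$, and hence
$$\Delta w\le r^\sigma w^p+\frac{u}{(1-m)t}. \tag{2.2}$$
By the strong maximum principle, $u(\cdot,t)$ is either positive everywhere or identically zero. This is the Bénilan–Crandall argument as in [IL, §4]. It applies for all $\sigma\geq0$, because $\mu u(x,\mu^{m-1}t)$ is a supersolution for $\mu\ge1$.

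**(F4) Sturm's theorem** [An, Ma, Ga]. Let $z$ be a radial classical solution of a linear, radial, uniformly parabolic equation in $\{r\le R(t)\}$, with $R$ smooth. Assume that the coefficients are bounded, that they are smooth for $r>0$, and that $z\neq0$ on $r=R(t)$. Then the number of sign changes of $z(\cdot,t)$ on $[0,R(t)]$ is nonincreasing in $t$. On an open time interval where $z(0,t)\ne0$, this number is finite, and all zeros are simple except at isolated times. Note that its parity then determines the sign of $z(0,t)$.

**(F5) Unique continuation** [AV]. Let $z$ solve a linear uniformly parabolic equation with Lipschitz principal coefficients and bounded lower order coefficients. If $z(\cdot,t_0)$ vanishes to infinite order at an interior point, then it vanishes on the component of that time slice containing the point.

## 3. Tails and reflection

**Lemma 3.1.** *Let $A\ge K$, $A>0$ and $t_0>0$. There are $B,\delta>0$ such that $w\le Ar^{-k}+Br^{-k-\delta}$ for $r>0$ and $t\ge t_0$.*

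*Proof.* Since $\Lambda\le A^{p-1}$, we can choose $\delta,c\in(0,1)$ with $\Lambda_{k+\delta}\le(1-c)pA^{p-1}$. For large $R$, define on $\{r\ge R\}$
$$W=W_0+D,\qquad W_0=Ar^{-k},\qquad D=Br^{-k-\delta}+\chi(t),\qquad B=\|u_0\|_\infty^mR^{k+\delta}\ge1.$$
Here $\chi\ge0$ is nonincreasing, with $\chi(0)=\sup_{r\ge R}u_0^m$.

We have $\Delta W_0\le r^\sigma W_0^p$. By convexity,
$$\Delta D\le(1-c)pA^{p-1}r^{-2}D\le(1-c)r^\sigma(W^p-W_0^p).$$
Hence $r^\sigma W^p-\Delta W\ge c\,r^\sigma W^{p-1}D$. So $W^{1/m}$ is a supersolution provided that
$$-\chi'\le mc\,r^\sigma W^{p-1/m}D. \tag{3.1}$$

Note that $1/m-p+\sigma/k=1/(m\alpha)>0$. Choose $\sigma'\in[0,\sigma]$, positive if $\sigma>0$, so that $\omega=1/m-p+(\sigma-\sigma')/k>0$. Since $r\ge(A/W)^{1/k}$,
$$r^\sigma W^{p-1/m}\ge c'R^{\sigma'}W^{-\omega}.$$
Moreover $D\le C$ and $W\le CD^{k/(k+\delta)}$, with constants independent of $R$. So the right side of (3.1) is at least $c_1R^{\sigma'}\chi^\theta$, for some $\theta\in(0,1)$ and $c_1>0$ independent of $R$.

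Let $\chi$ solve $\chi'=-c_1R^{\sigma'}\chi^\theta$. It vanishes from time $C\chi(0)^{1-\theta}R^{-\sigma'}$ on. This time is less than $t_0$ for large $R$, both when $\sigma=0$ and when $\sigma>0$. Comparison gives the bound for $r\ge R$. For $r\le R$ it holds by the choice of $B$. ∎

**Lemma 3.2.** *The extinction time $T$ is finite, and $\|u(t)\|_\infty\ge c(T-t)^\alpha$ for $t<T$.*

*Proof.* Let $\hat u$ be the solution with initial datum $1$. Then $\vartheta=\|\hat u(1)\|_\infty<1$. This is clear if $\sigma=0$. If $\sigma>0$, it follows from Lemma 3.1 and the strong maximum principle.

By scaling and comparison, $\|u(t)\|_\infty\le M$ implies $\|u(t+M^{1/\alpha})\|_\infty\le\vartheta M$. Iterating gives $T-t\le M^{1/\alpha}/(1-\vartheta^{1/\alpha})$. ∎

**Lemma 3.3.** *Let $k>n$ and $C_0>0$. There are $R\geq1$ and $\delta>0$ with the following property. Suppose that $W\ge0$ is $C^2$ on $\{r\ge R\}$, that $W\ge\eta>0$ on $\{r=R\}$, and that*
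$$\Delta W\le r^\sigma W^p+C_0r^{-2-1/\beta}W .$$
*Then $W\ge Kr^{-k}/(1+Br^{-\delta})$ for $r\ge R$, where $B$ depends on $W$ only through $\eta$.*

*Proof.* Let $\phi=(1+Br^{-\delta})^{-1}$ with $B\ge1$, and let $\underline W=Kr^{-k}\phi$. Then, with $c,C>0$ independent of $B$ and of $\delta\le1$,
$$\frac{r^2\Delta\underline W}{\underline W}=\Lambda_{k-\delta(1-\phi)}-\delta^2\phi(1-\phi)\ge\Lambda-C\delta(1-\phi),$$
$$r^{2+\sigma}\underline W^{p-1}=\Lambda\phi^{p-1}\le\Lambda-c(1-\phi).$$
Also $1-\phi\ge r^{-\delta}/2$ for $r\ge1$. Fix $\delta<\min(1,1/\beta,c/2C)$. For $R$ large, independently of $B$, the function $\underline W$ satisfies the reverse differential inequality on $\{r\geq R\}$. Choose $B$ so that $\underline W\le\eta$ on $\{r=R\}$, and apply the maximum principle. ∎

Suppose $k>n$, and let $t$ range over a compact subinterval of $(0,T)$. Lemma 3.1 and (2.1) give $u\le Cr^{-2-1/\beta}w$ for $r\geq1$. By (2.2), Lemma 3.3 applies to $w(\cdot,t)$. Together the two lemmas give the case $j=0$ of
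$$|\nabla^j(w-Kr^{-k})|\le Cr^{-k-j-\delta},\qquad r\ge1,\quad j=0,1,2, \tag{3.2}$$
for some $\delta\in(0,1)$.

For the derivatives, consider $\lambda^kw(\lambda x,t+\lambda^{-1/\beta}s)$ and $Kr^{-k}$ on $\{1/2<r<2,\ |s|<1\}$, with $\lambda$ large. They solve the same uniformly parabolic equation and differ by $O(\lambda^{-\delta})$. Interior estimates for their difference give (3.2).

For compactly supported data, the next statement is Aleksandrov's reflection principle. We show that it holds for all our data after a positive time.

**Proposition 3.4.** *If $k>n$, there is $R_0$ such that*
$$u(x,t)\le u(x',t)\qquad\text{whenever } |x|\ge|x'|+2R_0 \text{ and } t\ge T/2. \tag{3.3}$$

*Proof. Step 1: angular oscillation.* We claim that, for large $r$,
$$|w(x,T/2)-w(y,T/2)|\le C|x-y|\,r^{-k-2}\qquad\text{if } |x|=|y|=r. \tag{3.4}$$

Let $w^*$ be the reflection of $w$ in a hyperplane through the origin, say $\{x_1=0\}$, and let $z=w-w^*$. All constants below are independent of the hyperplane.

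Both $w$ and $w^*$ solve $w_t=mw^{1-1/m}(\Delta w-r^\sigma w^p)$. By (3.2), the last bracket is $O(r^{-k-2-\delta})$. Subtracting the two equations gives, for $T/4\le t\le T/2$ and large $r$,
$$\mathcal Lz:=d\,z_t-r^2\Delta z+Vz=0,$$
where
$$0<d=\tfrac1mr^2w^{1/m-1}\le Cr^{-1/\beta},\qquad V=p\Lambda+O(r^{-\delta}).$$
We have
$$p\Lambda\ge(k+2)(k-n)=\Lambda_{k+1}-(N-1),\qquad r^2\Delta(x_1r^{-j-1})=(\Lambda_j-N+1)\,x_1r^{-j-1}.$$

Take $\chi=(T/2-t)^i$ with $i\ge\max(2,4\beta)$. Young's inequality gives $r^{-1/(2\beta)}|\chi'|\le C(\chi+r^{-2})$. On $\{x_1>0,\ r>1\}$ set
$$\bar z=x_1r^{-k-1}\big(\chi+r^{-1}-r^{-1-\delta/2}\big).$$
Then
$$\frac{\mathcal L\bar z}{x_1r^{-k-1}}\ge(\Lambda_{k+1}-\Lambda_k)\chi+(\Lambda_{k+1+\delta/2}-\Lambda_{k+1})r^{-1-\delta/2}-Cr^{-\delta}(\chi+r^{-1})-Cr^{-1/(2\beta)}(\chi+r^{-2}).$$
Since $\Lambda_j$ is strictly increasing for $j\ge k$, both $\mathcal L\bar z$ and $V$ are positive for $r\ge R$, with $R>1$ large.

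By (3.2), $|z|\le Cx_1r^{-k-1}$. Hence $|z|\le C'\bar z$ on the parabolic boundary of $\{x_1>0,\ r>R\}\times(T/4,T/2]$. Both functions tend to zero at infinity, so the inequality holds inside. At $t=T/2$ it gives (3.4).

*Step 2: reflection.* Let $|e|=1$ and $x\cdot e>\lambda>0$. Let $x^*$ be the reflection of $x$ in $\{x\cdot e=\lambda\}$, and put $r^*=|x^*|$. Then $r^2-r^{*2}=2\lambda|x-x^*|$, so $r-r^*\ge\lambda|x-x^*|/r$. We show that $w(x^*,T/2)\ge w(x,T/2)$ when $\lambda\ge R_0$, with $R_0$ large.

If $r^*\le r/2$, this follows from (3.2) and positivity, because $\min_{B_{r/2}}w\sim2^kKr^{-k}$.

If $r^*>r/2$, put $y=r^*x/r$, so that $|y-x^*|\le|x-x^*|$. By (3.2) and (3.4), at time $T/2$,
$$w(x^*)-w(x)\ge cr^{-k-1}(r-r^*)-C|y-x^*|r^{-k-2}\ge(c\lambda-C)|x-x^*|r^{-k-2}\ge0 .$$

Since $r^*\le r$, the function $u(x^*,t)$ is a supersolution in the half-space. It equals $u$ on the boundary. Hence $u(x^*,t)\ge u(x,t)$ for $t\ge T/2$.

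Finally, if $|x|\ge|x'|+2R_0$, the hyperplane bisecting $x$ and $x'$ is at distance at least $R_0$ from the origin. This proves (3.3). ∎

## 4. The phase space and the threshold

For $a>0$, let $f_a$ be the radial solution of (1.3) with $f_a(0)=a$ and $f_a'(0)=0$. We consider it on the maximal interval $[0,\rho_a)$ where it is positive and finite. As in [IM], up to normalization, set
$$X=-\frac{r(f^m)'}{f^m},\qquad Y=r^{2+\sigma}f^{q-m},\qquad Z=\alpha r^2f^{1-m}.$$
With a dot for the derivative in $\xi=\ln r$,
$$\begin{aligned}\dot X&=P:=X(X-n)+Z(1-X/k)-Y,\\ \dot Y&=(2+\sigma)Y(1-X/k),\\ \dot Z&=2Z(1-X/l).\end{aligned} \tag{4.1}$$

The function $g_b$ gives an orbit of the same system with $Y\equiv0$, and with $\alpha,k$ replaced by $\alpha_b$ and $k_b=m\alpha_b/b\in(l,\infty]$. Along this orbit $X>0$, since $\dot X=Z$ when $X=0$. Thus $g_b$ decreases, and it can be continued as long as it is positive. Integrating (1.4) gives
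$$-r^{N-1}(g_b^m)'=b\,r^Ng_b+(\alpha_b-Nb)\mathcal M(r),\qquad \mathcal M(r)=\int_0^rg_b(\rho)\rho^{N-1}d\rho. \tag{4.2}$$
Let $\mathcal B$ be the set of $b\ge0$ for which $g_b$ has a zero.

**Lemma 4.1.** *We have $b\in\mathcal B$ if and only if the orbit enters $\{X>\max(l,\,n+Z/k_b)\}$. In particular, $\mathcal B$ is open in $[0,\infty)$. If $0<b\in\mathcal B$, then $k_b>n$, and $(g_b^m)'<0$ at the zero.*

*Proof.* Near a zero of $g_b$, $X$ is unbounded and $Z\to0$, so the orbit enters the region. Conversely, in the region $Z$ decreases and $\dot X\ge X(X-n-Z/k_b)>0$. So the region is forward invariant, and $X$ blows up at a finite $\xi$. This means that $g_b$ has a zero.

If $k_b\le n$, then $\dot X\le0$ on $\{X=k_b\}$, so $X$ stays bounded and $b\notin\mathcal B$. If $k_b>n$, then $k_b>Nm$ by (2.1), that is, $\alpha_b>Nb$. The last assertion now follows from (4.2). ∎

The next lemma is an intersection comparison in the style of [Ga].

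**Lemma 4.2.** *Let $0<b\in\mathcal B$. Let $\bar u$ be a positive smooth radial solution of $\bar u_t=\Delta\bar u^m$ on $\mathbb R^N\times[t_0,0)$, with $\bar u(0,t)\to0$ as $t\uparrow0$. Then $\bar u(0,t)=O(|t|^{\alpha_b})$.*

*Proof.* The function $\mathcal G(x,t)=a|t|^{\alpha_b}g_b(a^{(1-m)/2}|t|^br)$ solves the same equation in the ball where it is positive. For $\varepsilon\in(0,1]$, consider $z=\bar u^m(x,t)-\mathcal G^m(x,t-\varepsilon)$ in that ball. It is positive near the boundary, so (F4) applies in a slightly smaller ball.

For $a$ large, independently of $\varepsilon$, $z(\cdot,t_0)$ is negative at the origin and has exactly one zero. Indeed, the ball shrinks to the origin as $a\to\infty$. At a zero of $z(\cdot,t_0)$ we have $g_b=O(1/a)$. By Lemma 4.1, it follows that $z_r\ge ca^{(1+m)/2}-C>0$ there.

Fix such an $a$, and suppose $\bar u(0,t_1)>a|t_1|^{\alpha_b}$ for some $t_1$. For small $\varepsilon$, $z(0,t)$ is then negative at $t_0$, positive at $t_1$, and negative for $t$ near $0$. By parity, the number of sign changes must drop twice. It starts at $1$, so this is impossible. ∎

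**Proposition 4.3.** *We have $\mathcal B=[0,\beta_*)$, where $\beta_*=0$ for $m\le m_s$ and $\beta_*=\infty$ for $m\ge m_c$. For $m_s<m<m_c$, we have $0<\beta_*<\infty$ and $g_{\beta_*}\sim Cr^{-(N-2)/m}$.*

*Proof.* Suppose $b'<b$, with $b\in\mathcal B$ and $b'\notin\mathcal B$. Then $|t|^{\alpha_{b'}}g_{b'}(|t|^{b'}r)$ contradicts Lemma 4.2. Since $\mathcal B$ is open, it has the form $[0,\beta_*)$.

For $b=0$, (1.4) is the Lane–Emden equation for $g^m$, with exponent $1/m$. Its regular radial solution has a zero exactly when $m>m_s$ [QS]. So $\beta_*>0$ exactly in that case.

Let $m\ge m_c$ and $b>0$, so that $l\ge n$ and $\alpha_b>Nb$. Suppose $g_b>0$ everywhere. The first term in (4.2) gives $g_b^m\le Cr^{-l}$. The second gives $-(g_b^m)'\ge cr^{1-N}\mathcal M(r)$. This is impossible if $N\le2$. If $N\ge3$, it gives $g_b^m\ge cr^{-n}\mathcal M(r)$, so $l=n$ and $\mathcal M$ is bounded. But then $g_b\ge cr^{-N}$ for large $r$, so $\mathcal M$ is unbounded. Hence $\beta_*=\infty$.

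Let $m_s<m<m_c$. As $b\to\infty$ we have $k_b\to l<n$, so $\beta_*<\infty$. The planar system has an equilibrium $(l,Z_*)$, where the Jacobian has positive determinant. Orbits cross the line $X=l$ to the right above $Z_*$, and to the left below it.

Take $b=\beta_*$, and suppose the orbit crossed this line twice. It would then be trapped in the region bounded by its own arc, the line and the axis $Z=0$. The same would hold for nearby $b$, contradicting the definition of $\beta_*$.

So $X-l$ eventually has one sign, and $Z$ is eventually monotone. If $X<l$, then $Z$ is bounded, since otherwise $\dot X\to\infty$. If $X>l$, then $X$ is bounded by Lemma 4.1. The orbit therefore converges to $(l,Z_*)$ or to $(n,0)$.

In the first case it converges without spiralling, so $(l,Z_*)$ is a sink. This again persists for nearby $b$, a contradiction. Thus the orbit tends to the hyperbolic point $(n,0)$, which gives the stated decay. ∎

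This fast decay is the defining property of the anomalous solution in [Ki, PZ].

## 5. Uniqueness of the ground state

In this section $k>n$. Call $f_a$ a *ground state* if $\rho_a=\infty$ and $f_a\le S$.

**Proposition 5.1.** *There is at most one ground state. If one exists, then $\beta<\beta_*$.*

*Proof.* Let $f$ be a ground state. Apply (3.2) and (3.3) to the solution $(1-t)_+^\alpha f(r(1-t)_+^\beta)$, letting $t\uparrow1$ in (3.3). We find that $f/S\to1$ at infinity and that $f$ is nonincreasing. Thus
$$X\ge0,\qquad Y\le\Lambda,\qquad Y(+\infty)=\Lambda.$$

*Step 1: the key identity.* Differentiate $P$, and eliminate $Z$ using $Z(1-X/k)=P+X(n-X)+Y$. For $X<k$ this gives
$$\dot P=F(X,P)-Y\,G(X,P), \tag{5.1}$$
where
$$F=(2X-n)P+\big(P+X(n-X)\big)\Big(2-\frac{2X}l-\frac P{k-X}\Big),$$
$$G=\frac P{k-X}+\sigma\Big(1-\frac Xk\Big)+2\Big(\frac1l-\frac1k\Big)X .$$
Since $k>l$, we have $G>0$ for $0<X<k$ and $P\ge0$. On an arc where $P>0$, take $X$ as the independent variable:
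$$\frac{dP}{dX}=\Phi(X,P,Y):=\frac{F-YG}{P},\qquad \frac{d\ln Y}{dX}=\frac{(2+\sigma)(1-X/k)}{P}. \tag{5.2}$$
The first right side is strictly decreasing in $Y$. The second is strictly decreasing in $P$.

*Step 2: $0<X<k$ and $\sup X=k$.* The line $\{X=k,\ Y=\Lambda\}$ is invariant, so our orbit does not meet it. Hence $P=\Lambda-Y>0$ wherever $X=k$. If $X$ reached $k$, it would stay above $k$ afterwards. Then $Y$ would decrease, contradicting $Y\to\Lambda$. So $X<k$ and $\dot Y>0$. Since $Y$ is bounded, $\sup X=k$.

If $X=0$ at some point, then $P=0$ and $\dot P\ge0$ there. But (5.1) gives $\dot P=-\sigma Y$. So $\sigma=0$, and the orbit lies on the invariant line $\{X=0,\ Y=Z\}$. Then $f$ is constant, which is false.

*Step 3: behaviour at the origin.* As $r\to0$, we have $Y\sim a^{q-m}r^{2+\sigma}$ and
$$NX\sim\big(\alpha a^{1-m}-\mathbf 1_{\{\sigma=0\}}a^{q-m}\big)r^2.$$
The last coefficient is positive, since $f$ is nonincreasing and nonconstant. Consequently
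$$P\sim2X,\qquad Y\sim y(a)(NX)^{1+\sigma/2}. \tag{5.3}$$
Here $y(a)=(\alpha a^{1-q}-1)^{-1}$ if $\sigma=0$, and $y(a)=\alpha^{-1-\sigma/2}a^{-\Gamma/2}$ if $\sigma>0$. In both cases $y$ is strictly decreasing.

*Step 4: $P>0$ everywhere.* Suppose $P$ first vanishes at $\xi_1$, and put $X_1=X(\xi_1)$. If $\dot P(\xi_1)=0$, then $\ddot P(\xi_1)=-\dot YG<0$. This contradicts $P>0$ before $\xi_1$. So $\dot P(\xi_1)<0$.

Since $\sup X=k$, the number $\xi_3=\inf\{\xi>\xi_1:X(\xi)>X_1\}$ is finite, and $\xi_3>\xi_1$. If $P(\xi_3)=0$, then (5.1) and the monotonicity of $Y$ give $\dot P(\xi_3)<\dot P(\xi_1)<0$. Then $X$ has a local maximum at $\xi_3$, contrary to the definition of $\xi_3$. So $P(\xi_3)>0$.

Let $\xi_2\in(\xi_1,\xi_3)$ be the last zero of $P$ before $\xi_3$, and put $X_2=X(\xi_2)\in(0,X_1)$. The arcs $\xi\le\xi_1$ and $\xi_2\le\xi\le\xi_3$ define graphs $P^{(1)}$ and $P^{(2)}$ over $[X_2,X_1]$. The difference $P^{(2)}-P^{(1)}$ is negative at $X_2$ and positive at $X_1$. But $Y$ is larger on the second arc. By (5.2), the difference has negative derivative at each of its zeros. This is impossible.

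Every ground state therefore solves (5.2) on the whole interval $0<X<k$.

*Step 5: comparison.* Let $(P_1,Y_1)$ come from a ground state $f_{a_1}$. Let $(P_2,Y_2)$ come either from a ground state $f_{a_2}$ with $a_2>a_1$, or from $g_\beta$. In the second case $Y_2=0$, and again $P_2\sim2X$.

By (5.3), $P_2>0$ and $Y_1>Y_2$ for small $X$. Let $(0,X_0)\subset(0,k)$ be the maximal interval on which both inequalities hold. There $D=P_2-P_1$ satisfies
$$D'=\gamma(X)D+(Y_1-Y_2)\frac{G(X,P_1)}{P_1}>\gamma(X)D,$$
where $\gamma$ is the mean of $\partial_P\Phi(X,\cdot,Y_2)$ between $P_1$ and $P_2$. We compute
$$\partial_P\Phi=-\frac1{k-X}-\frac{2X(n-X)(1-X/l)-Y\,G(X,0)}{P^2}.$$
By (5.3), $Y_2G(X,0)=o(X)$. Hence $\gamma=-(n/2+o(1))/X$ as $X\to0$.

The integrating factor $\mu=\exp(-\int\gamma)$ is therefore $X^{n/2+o(1)}$. Since $D=O(X)$ and $n\ge-1$, we have $\mu D\to0$ as $X\to0$. As $(\mu D)'>0$, we conclude that $P_2>P_1$ on $(0,X_0)$.

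Suppose the second orbit is a ground state. By (5.2), $Y_1/Y_2$ is increasing on $(0,X_0)$, and it is greater than $1$. So $X_0=k$, and the ratio does not tend to $1$ as $X\to k$. But $Y_1$ and $Y_2$ both tend to $\Lambda$. This contradiction proves uniqueness.

Suppose the second orbit is that of $g_\beta$. Then $P_2>P_1>0$ forces $X_0=k$. Near $X=k$ we have $P_2\ge X(X-n)\ge\Lambda/2$, so this orbit reaches $X=k$ at a finite $\xi$. It then stays in $\{X>k\}$, where $Z$ decays exponentially. By Lemma 4.1, $\beta\in\mathcal B$. ∎

## 6. The extinction rate

In this section $\beta<\beta_*$. By Section 4, this implies $k>n$ and $m>m_s$. Write $\tau=T-t$, and recall that $\alpha_0=1/(1-m)<\alpha$.

**Lemma 6.1.** *We have $\tau^{-\alpha_0}\|u(t)\|_\infty\to0$ as $t\uparrow T$.*

*Proof.* We adapt the energy argument of Berryman and Holland [BH]. Set
$$H=\int u^{m+1},\qquad I=\int\big(|\nabla w|^2+r^\sigma w^{p+1}\big),\qquad E=\int\Big(\frac{|\nabla w|^2}2+\frac{r^\sigma w^{p+1}}{p+1}\Big).$$
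These are finite by (3.2), and $2E\le I\le(p+1)E$. We have
$$H'=(m+1)\int wu_t=-(m+1)I,\qquad E'=-m\int u^{m-1}u_t^2 .$$

To justify these identities, integrate over $B_R$ and a compact time interval in $(0,T)$. The one-sided bound in (F3) gives $\int|w_t|\,dt\le Cr^{-k}$. By (3.2), the boundary terms are then $O(R^{n-2k})$, which tends to zero.

By the Cauchy–Schwarz inequality,
$$E'\le-\frac{mI^2}{H}\le\frac{2m}{m+1}\,\frac{EH'}{H}.$$
So $EH^{-2m/(m+1)}$ is nonincreasing, and $-H'\le CH^{2m/(m+1)}$ for $t\ge T/2$. By Lemma 3.1 and dominated convergence, $H\to0$ as $t\uparrow T$. Integrating gives $\|u(t)\|_{m+1}\le C\tau^{\alpha_0}$.

Since $m>m_s$, the number $\theta=2(m+1)-N(1-m)$ is positive. The smoothing estimate for fast diffusion [Va, Ch. 3] applies to $u$ by comparison:
$$\|u(t)\|_\infty\le Ch^{-N/\theta}\|u(t-h)\|_{m+1}^{2(m+1)/\theta}.$$
Taking $h=\tau$ shows that $\tilde u=\tau^{-\alpha_0}u$ is bounded. With $s=-\ln\tau$, it solves
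$$\tilde u_s=\Delta\tilde u^m+\alpha_0\tilde u-e^{-(q-m)\alpha_0s}r^\sigma\tilde u^q.$$

The functional $J=\tau^{-2m\alpha_0}E-\frac{m\alpha_0}{m+1}\tau^{-(m+1)\alpha_0}H$ is bounded below. The identities above give
$$\frac{dJ}{ds}=-m\int\tilde u^{m-1}\tilde u_s^2-m\alpha_0\tau^{-2m\alpha_0}(I-2E)\le-c\int\tilde u_s^2 .$$

By (F2), the time translates of $\tilde u$ are precompact for locally uniform convergence. By the last inequality, every limit as $s\to\infty$ is stationary. Its $m$-th power $W\ge0$ solves $-\Delta W=\alpha_0W^{1/m}$ in $\mathbb R^N$. The exponent is Sobolev subcritical, so $W=0$ by the Gidas–Spruck theorem [GS, QS]. Thus $\tilde u\to0$ locally uniformly. By (3.3), the convergence is uniform. ∎

**Proposition 6.2.** *We have $\|u(t)\|_\infty\le C(T-t)^\alpha$.*

*Proof.* Call a pair $(\tau,M)$ *$j$-good* if $0<\tau\le T/2$ and
$$\|u(T-\tau)\|_\infty\le M,\qquad j\tau^\alpha\le M\le j^{-1}\tau^{\alpha_0}.$$

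We claim that there is $j\ge2$ with the following property: for every $j$-good pair, there is $\rho\in[1/j,1/2]$ such that $\|u(T-\rho\tau)\|_\infty\le\rho^\alpha M$.

If not, choose a counterexample $(\tau_j,M_j)$ for each $j$. Then $\tau_j\to0$. Set
$$u_j(x,t)=M_j^{-1}u(L_jx,T+\tau_jt),\qquad L_j^2=\tau_jM_j^{m-1}\ge j^{1-m}.$$
We have $0\le u_j\le1$ for $t\ge-1$, and $u_j=0$ for $t\ge0$. Moreover,
$$\partial_tu_j=\Delta u_j^m-\varepsilon_jr^\sigma u_j^q,\qquad\varepsilon_j=(\tau_j^\alpha/M_j)^{\Gamma/2}\to0 .$$
By (F2), a subsequence converges locally uniformly on $\{t>-1\}$. The limit $\bar u$ is a continuous solution of $\bar u_t=\Delta\bar u^m$, with $\bar u(\cdot,0)=0$.

Since $L_j\to\infty$, (3.3) shows that $\bar u$ is radial and that $\|u_j(t)\|_\infty\to\bar u(0,t)$. Hence
$$\bar u(0,t)\ge|t|^\alpha\qquad\text{for }-1/2\le t<0.$$
By (F3), $\bar u_t\le0$. So $\bar u^m(\cdot,t)$ is superharmonic, and therefore $\bar u$ is positive and smooth at these times.

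Now apply Lemma 4.2 with some $b\in(\beta,\beta_*)$. It gives $\bar u(0,t)=O(|t|^{\alpha_b})$ with $\alpha_b>\alpha$. This contradiction proves the claim.

Since $\alpha>\alpha_0$, the new pair $(\rho\tau,\rho^\alpha M)$ is again $j$-good. By Lemma 6.1, the pair $(\tau,j^{-1}\tau^{\alpha_0})$ is $j$-good for small $\tau$. Iterating, we obtain a sequence $\tau_i\to0$ with $\tau_{i+1}\ge\tau_i/j$ and $\|u(T-\tau_i)\|_\infty\le C\tau_i^\alpha$. The proposition follows because $\|u(t)\|_\infty$ is nonincreasing. ∎

## 7. A Liouville theorem

Let $k>n$, and fix $0<c\le C$. Let $\mathcal K$ be the set of continuous solutions $U\geq0$ of the equation on $\mathbb R^N\times(-\infty,0)$ that are radial, are nonincreasing in $r$ and in $t$, and satisfy
$$U\le S,\qquad c|t|^\alpha\le U(0,t)\le C|t|^\alpha .$$
Each $U\in\mathcal K$ is positive, because $\Delta U^m\le r^\sigma U^q$. The set $\mathcal K$ is invariant under scaling. By (F2), it is compact for locally uniform convergence of $U$ and $\nabla U$.

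**Proposition 7.1.** *If $U\in\mathcal K$, then a ground state $f$ exists and $U=|t|^\alpha f(r|t|^\beta)$.*

*Proof.* Write $U=|t|^\alpha v(r|t|^\beta,s)$, with $s=-\ln|t|$. Then
$$v_s=\Delta v^m+\alpha v+\beta y\cdot\nabla v-|y|^\sigma v^q .$$
Scalings of $U$ correspond to translations in $s$, and the functions $f_a$ are steady states. We count intersections with them, in the spirit of Matano's method [Ma].

*Step 1: if $v(0,s)\equiv a$, then $v\equiv f_a$ and $f_a$ is a ground state.* Let $z=U^m-(|t|^\alpha f_a(r|t|^\beta))^m$. It solves $z_t=mU^{m-1}\Delta z+hz$, with $h$ locally bounded. It is radial and vanishes at $r=0$. So $z=O(r^2)$, locally uniformly in $t$.

Suppose $z=O(r^j)$ locally uniformly in $t$, for some $j\ge2$. Since $\partial_t^jz$ is locally bounded, interpolation in $t$ gives $z_t=O(r^{j-1})$. The equation then gives $\Delta z=O(r^{j-1})$. Integrating twice in $r$ yields $z=O(r^{j+1})$.

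Thus $z$ vanishes to infinite order at $r=0$. By (F5), $v=f_a$ on $[0,\rho_a)$. Since $v$ is positive and bounded, with $v\le S$, it follows that $\rho_a=\infty$ and that $f_a$ is a ground state.

*Step 2: intersection numbers.* Suppose $f_a$ is not a ground state. Then either $f_a>S$ somewhere, or $\rho_a<\infty$ and $f_a$ takes arbitrarily small values near $\rho_a$. By compactness, the functions $v$ arising from $\mathcal K$ have a common positive lower bound on each ball.

In both cases we can choose $R_a<\rho_a$ so that $v(R_a,s)-f_a(R_a)$ has a fixed strict sign, for all these $v$ and all $s$.

Fix $v$, and let $\mathcal Z_a(s)$ be the number of sign changes of $v(\cdot,s)-f_a$ on $[0,R_a]$. By (F4) it is nonincreasing. So it has limits $\mathcal Z_a(\pm\infty)$, possibly infinite.

Let $\bar v=\lim v(\cdot,\cdot+s_j)$, with $s_j\to\pm\infty$, and suppose $\bar v(0,0)\ne a$. By (F4), there is $s'$ near $0$ such that $\bar v(\cdot,s')-f_a$ has only simple zeros, and $\bar v(0,s')-a$ has the sign of $\bar v(0,0)-a$. Convergence in $C^1$ gives
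$$\mathcal Z_a(\pm\infty)=\#\{r\in[0,R_a]:\bar v(r,s')=f_a(r)\}<\infty . \tag{7.1}$$
The parity of this number determines the sign of $\bar v(0,0)-a$.

*Step 3: the limits at both ends.* Suppose $v(0,s)$ has no limit as $s\to+\infty$. By Proposition 5.1, we can choose $a$ strictly between its lower and upper limits so that $f_a$ is not a ground state. Then (7.1) makes $\mathcal Z_a(+\infty)$ both even and odd. So the limit exists. The same argument applies as $s\to-\infty$.

Every limit $\bar v$ therefore has $\bar v(0,\cdot)$ constant. By Step 1, a ground state $f=f_{a_*}$ exists. By Proposition 5.1, $\bar v\equiv f$ at both ends.

*Step 4: conclusion.* For $a\ne a_*$, (7.1) now shows that $\mathcal Z_a(-\infty)$ and $\mathcal Z_a(+\infty)$ both equal the number of zeros of $f-f_a$ on $[0,R_a]$. Hence $\mathcal Z_a$ is constant.

By parity, $v(0,s)-a$ and $a_*-a$ never have opposite signs. As $a\ne a_*$ is arbitrary, $v(0,s)\equiv a_*$. Step 1 gives $v\equiv f$. ∎

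## 8. Proof of the Theorem

Suppose first, with no assumption on $\beta$, that
$$\|u(t)\|_\infty\le C(T-t)^\alpha. \tag{8.1}$$
We show that $\beta<\beta_*$, that a ground state $f$ exists, and that (1.5) holds.

Let $u_\tau(x,t)=\tau^{-\alpha}u(\tau^{-\beta}x,T+\tau t)$. By (F2), this family is precompact for locally uniform convergence as $\tau\to0$. Lemma 3.1 gives, for every positive $A\ge K$,
$$u_\tau^m\le Ar^{-k}+B\tau^{\beta\delta}r^{-k-\delta}\qquad\text{for } t\ge-T/(2\tau). \tag{8.2}$$

If $k\le n$, then $A$ is arbitrarily small. By (8.2) and equicontinuity, $u_\tau(\cdot,-1)\to0$ uniformly. This contradicts Lemma 3.2. Hence $k>n$, and we take $A=K$.

By (8.1), (8.2), Lemma 3.2, (3.3) and (F3), every limit of $u_\tau$ belongs to $\mathcal K$. Propositions 7.1 and 5.1 show that a unique ground state $f$ exists, that $\beta<\beta_*$, and that
$$u_\tau(\cdot,-1)\to f\quad\text{locally uniformly as }\tau\to0.$$
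By Section 5, $f$ is strictly decreasing and $f/S\to1$ at infinity.

It remains to control the tails. Put $W_\tau=u_\tau^m(\cdot,-1)$. For small $\tau$, (F3) gives $\partial_tu_\tau\le u_\tau$ at $t=-1$. With (8.2) and (2.1), this gives
$$\Delta W_\tau\le r^\sigma W_\tau^p+C_0r^{-2-1/\beta}W_\tau\qquad\text{for } r\ge1,$$
with $C_0$ independent of $\tau$. The local convergence bounds $W_\tau$ from below on any fixed sphere.

Lemma 3.3 and (8.2) now show that $u_\tau(x,-1)/S(x)\to1$ as $|x|\to\infty$, uniformly for small $\tau$. Together with the local convergence and $f/S\to1$, this proves (1.5).

**Part (A).** If $\beta<\beta_*$, every solution satisfies (8.1) by Proposition 6.2. So the ground state $f$ exists and (1.5) holds. If $\tilde f$ is any profile, apply (1.5) to the solution $(1-t)_+^\alpha\tilde f(x(1-t)_+^\beta)$. This gives $\tilde f=f$. Finally, $f\in L^1\cap L^\infty$ because $k>Nm$, so (1.5) gives the asymptotics of all the norms.

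**Part (B).** If $\beta\ge\beta_*$, we have shown that no solution satisfies (8.1). A profile would produce such a solution, so no profile exists. ∎
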